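\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\F{\mathbb F}
\def\A{\mathbb A}
\def\P{\mathbb P}
\def\T{\mathbb T}
\def\Sph{\mathbb S}
\def\1{\mathbbm 1}
\def\SH{\mathcal{SH}}
\def\K{\mathcal K}
\def\N{\mathcal N}
\def\J{\mathcal J}
\def\Sp{\mathrm{Sp}}
\def\Sm{\mathrm{Sm}}
\def\et{\mathrm{\acute et}}
\def\ret{\mathrm{r\acute et}}
\def\vcd{\mathrm{vcd}}
\def\cd{\mathrm{cd}}
\def\id{\mathrm{id}}
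\def\map{\mathrm{map}}
\def\cof{\mathrm{cof}}
\def\re{\mathrm{re}}
\newcommand{\Gm}{\mathbb G_m}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}

\title{Bott inversion and \'etale motivic spectra over arbitrary schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Bott inversion computes the \'etale localization of motivic spectra over every scheme. The Moore spectra $\1/(\ell^n,\rho^m)$ carry Bott self-maps over $\Z$, and inverting any such map imposes descent for \'etale covers, with no assumption on dimension, residue characteristics or cohomological dimension. For covers, this removes all hypotheses from the Thomason-style theorem of Bachmann, Elmanto and {\O}stv{\ae}r. For hypercovers we need only their finiteness hypotheses, and we show that without these the theorem fails for the sphere. We also obtain an integral formula for \'etale localization, and an uncompleted one for Scheiderer's $b$-topology.
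\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
By a theorem of Thomason \cite{Tho}, algebraic $K$-theory with finite coefficients acquires \'etale descent once a Bott element is inverted. Levine proved the analogue for motivic cohomology \cite{Lev00}, and Elmanto--Levine--Spitzweck--{\O}stv{\ae}r for modules over algebraic cobordism \cite{ELSO}. Bachmann, Elmanto and {\O}stv{\ae}r \cite{BEO} treated the sphere, and with it all motivic spectra at once. The goal of this paper is to free their theorem from its hypotheses.

Let $\ell$ be a prime and let $\rho\colon\1\to\Gm$ be the map given by the unit $-1$. The main theorem of \cite{BEO} says that, for $E\in\SH(S)$, the map
\[ E/(\ell^n,\rho^m)\to E/(\ell^n,\rho^m)[\tau^{-1}]^\wedge_{\ell,\rho} \]
is the localization at \'etale hypercovers, provided that
\begin{enumerate}
\item[(H1)] $S$ is locally of finite dimension,
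\item[(H2)] $\vcd_\ell(s)<\infty$ for all $s\in S$,
\item[(H3)] $\ell$ is invertible on $S$, and
\item[(H4)] $\1/(\ell^n,\rho^m)$ has a $\tau$-self map $\tau$, which is ``good'' unless $S$ is the spectrum of a field.
\end{enumerate}
For $\ell=2$, hypothesis (H4) is verified there when $-1$ is a square on $S$ and, using work of Behrens--Shah \cite{BS}, when $S$ is defined over $\R$. This leaves out $\Q$, $\F_3$ and $\Z[1/2]$, for instance.

\subsection{\'Etale descent}
Over a general base one has to distinguish two notions. We call a motivic spectrum \emph{\'etale local} if it satisfies descent for \'etale covers, and \emph{hyperlocal} if it does so for \'etale hypercovers. (In \cite{BEO} the term ``\'etale local'' has the second meaning.)

Let $V\in\SH(S)$ be dualizable and killed by powers of $\ell$ and of $\rho$. A \emph{Bott map} is a map $V\to V(r)$ with $r>0$ which is an isomorphism on mod $\ell$ \'etale homology at geometric points of characteristic $\ne\ell$, and is nilpotent at points of characteristic $\ell$. For finite $m$ and $n$, every $\tau$-self map in the sense of \cite{BEO} is a Bott map.

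\begin{theorem}[see Theorems \ref{thm:exist}, \ref{thm:main} and \ref{thm:counter}]\label{thm:intro}
Let $S$ be a scheme, $\ell$ a prime and $1\le m,n<\infty$.
\begin{enumerate}
\item The spectrum $\1/(\ell^n,\rho^m)$ admits a Bott map, already over $\Z$. So does every dualizable object of $\SH(S)$ killed by powers of $\ell$ and of $\rho$.
\item For every Bott map $\tau$ of $\1/(\ell^n,\rho^m)$ and every $E\in\SH(S)$, the map
\[ E/(\ell^n,\rho^m)\to E/(\ell^n,\rho^m)[\tau^{-1}] \]
is an \'etale localization.
\item If $S$ has finite dimension and $\vcd_\ell(s)<\infty$ for all $s\in S[1/\ell]$, this map is also a hyperlocalization.
\item Over the field $\overline\Q(t_1,t_2,\dots)$, the spectrum $\1/(\ell^n,\rho^m)[\tau^{-1}]$ is not hyperlocal.
\end{enumerate}
\end{theorem}

Thus none of (H1)--(H4) is needed for descent. For hyperdescent, (H3) and (H4) can be deleted and (H2) cannot. Infinite exponents are treated in Corollary \ref{cor:infinite}. Over a field, (H2) is exactly the condition for all Bott inverted theories to be Postnikov complete on the small \'etale site (Proposition \ref{prop:postnikov}). We do not determine whether it is necessary for hyperdescent over each individual field.

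\subsection{Removing the finite coefficients}
Choose a Bott map of $\1/(\ell,\rho)\in\SH(\Z)$ for each prime $\ell$. Killing the cofibers of these maps is a smashing localization, whose unit we denote by $\1[\tau^{-1}]$. Recall that a cover in Scheiderer's \emph{$b$-topology} \cite{Sch} is an \'etale cover which is also surjective on real spectra. This topology was brought into motivic homotopy theory by Elmanto--Shah \cite{ES}.

\begin{theorem}[see Theorem \ref{thm:integral}]\label{thm:intro2}
For every scheme $S$ and every $E\in\SH(S)$, the localizations of $E$ for the $b$-topology and the \'etale topology are
\[ L_bE\simeq E\wedge\1[\tau^{-1}]\qquad\text{and}\qquad L_\et E\simeq\big(E\wedge\1[\tau^{-1}]\big)^\wedge_\rho. \]
\end{theorem}

This explains the $\rho$-completion in \cite{BEO}: it is the passage from the $b$-topology to the \'etale topology.

\subsection{Some applications}
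It follows that $L_b$ is smashing and commutes with arbitrary base change, and that the same holds for $L_\et$ on $\rho$-complete spectra. This extends \cite[Corollary 7.8 and Theorem 7.9]{BEO} to all schemes and all morphisms. Moreover, the theory represented by $E/(\ell^n,\rho^m)[\tau^{-1}]$ takes the same value on $X$ and on $X[1/\ell]$. This is an analogue, for all motivic spectra, of a theorem of Bhatt--Clausen--Mathew on $K(1)$-local $K$-theory \cite{BCM}. See Corollary \ref{cor:apps}.

\begin{remark}
Another consequence is that \'etale local spectra are hyperlocal if $S$ has finite dimension and $\vcd_\ell(s)<\infty$ for all $\ell$ and $s$. For noetherian schemes such a comparison was announced in \cite[Remark 1.3]{BEO} as work of Bachmann--Burklund--Xu; see also \cite[\S8.1]{Aoki}, and \cite{CM21} for the model case of $K$-theory. We do not use these comparisons.
\end{remark}

\subsection{Strategy}
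We take two results from \cite{BEO}, both over fields: the slice convergence theorem, which builds on \cite{Lev13}, and the descent theorem in the presence of roots of unity. From the first we deduce in \S\ref{sec:bott} that a dualizable torsion spectrum without \'etale homology represents the zero theory in large weights. This makes Bott telescopes independent of all choices, and replaces both goodness and the multiplicative structures on Moore spectra.

Bott maps are constructed in \S\ref{sec:construction}. At the prime $2$ we start from the point of order $4$ on the circle $x^2+y^2=1$ over $\Z[1/2]$. The idea of using this torus in place of $\Gm$ is due to Burklund--Hahn--Senger, who worked over $\R$ \cite[\S2.2]{BHS}. The resulting self-map is twisted by a representation sphere, and we remove the twist by James periodicity, as in \cite{BS}. The thick subcategory argument of Hopkins--Smith \cite{HS} then gives Bott maps on all Moore spectra, and suitable powers of these extend across the characteristic $\ell$ fiber.

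To dispense with finiteness hypotheses we must know that descent for covers alone inverts Bott maps. This cannot be read off from stalks. We prove it in \S\ref{sec:cech} by comparing the simplicial and the geometric classifying space of $\mu_\ell$. These are \'etale equivalent, but the reduced cells of the first have weight zero and those of the second have positive weight.

\subsection{Terminology and notation}
Schemes are quasi-compact and quasi-separated. This is harmless, as the localization statements are Zariski local on the base. We omit $\Sigma^\infty$, put $\1(1)=\Gm[-1]$, and write $\1/\rho^m$ for the cofiber of $\rho^m\colon\Gm^{\wedge -m}\to\1$. We write $DV$ for duals and $\map$ for mapping spectra. Pullback to the residue field of a point $x$ is denoted by $E_x$, and other pullbacks are often suppressed. We put $\vcd_\ell(k)=\cd_\ell(k(\sqrt{-1}))$, which is finite for finitely generated fields. References to \cite{BEO} follow the arXiv numbering.

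Given the prime $\ell$, we put $q=\ell$ if $\ell$ is odd and $q=4$ if $\ell=2$. We let $\zeta$ be a primitive $q$-th root of unity, and set
\[ M=\1/(\ell,\rho),\qquad S_0=\Spec\Z[1/\ell],\qquad S_1=\Spec\Z[1/\ell,\zeta]. \]
The Galois cover $S_1\to S_0$ is denoted by $p$.

\section{Preliminaries}
\subsection{Nilpotence}
The category $\SH(S)$ is compactly generated by the objects $X_+(j)$ with $X\in\Sm_S$. Dualizable objects are compact, and all functors $f_*$ preserve colimits. We freely use continuity, localization and proper base change \cite[Appendix C]{Hoy}. If $S$ has finite dimension, then the functors $E\mapsto E_x$ are jointly conservative \cite[Proposition B.3]{BH}.

Let $I$ be invertible. A map $g\colon V\to V\wedge I$ has iterates $g^a\colon V\to V\wedge I^{\wedge a}$ and a telescope $V[g^{-1}]$. If $V$ is compact, then $g$ is nilpotent if and only if $V[g^{-1}]=0$.

\begin{lemma}\label{lem:pointwise}
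If $V$ is compact and $g_x$ is nilpotent for every $x\in S$, then $g$ is nilpotent.
\end{lemma}
\begin{proof}
Let $j$ be a quasi-compact open immersion with closed complement $i$, and suppose that $j^*g^a=0$ and $i^*g^b=0$. Then $g^a$ factors through $V\to i_*i^*V$. Hence $g^{a+b}$ factors through the adjoint of $i^*g^b$, and is zero.

By continuity, each $x\in S$ lies in a finitely presented locally closed subscheme on which $g$ is nilpotent. Finitely many of these cover $S$, because the constructible topology is compact. Choose a finite filtration of $S$ by quasi-compact opens such that each reduced stratum lies in one of these subschemes, and apply the first paragraph repeatedly.
\end{proof}

Call $E$ \emph{torsion} if $E[1/\ell]=0=E[\rho^{-1}]$. Note that
\begin{equation}\label{eq:nak}
\text{if $E$ is torsion and $E\wedge M=0$, then $E=0$.}
\end{equation}
We write $\N(S)$ for the category of dualizable torsion objects. It contains $\1/(\ell^n,\rho^m)$, since $c^2$ acts as zero on $\1/c$ for any $c\in\pi_{**}\1$. By compactness, any $V\in\N(S)$ is killed by some $\ell^n$ and $\rho^m$. It is then a retract of $V/(\ell^n,\rho^m)$, and so lies in the thick subcategory generated by finitely many twists of $V\wedge M$.

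We recall from \cite[Proposition 2.1 and Remark 2.5]{BEO} that the $q$-th power map of $\Gm$ is stably multiplication by $q_\epsilon=\sum_{a=0}^{q-1}\langle-1\rangle^a$, and that $\langle-1\rangle=1$ if $-1$ is a square. If $2$ is invertible on $E$, then $E=E^+\vee E^-$ with $\langle-1\rangle=\pm1$ on $E^\pm$. The map $\rho$ is nilpotent on $E^+$ and invertible on $E^-$. If $S$ has no real points, meaning that no residue field is orderable, then $\rho$ is nilpotent.

\subsection{Acyclic objects}
For an \'etale map $U\to X$ in $\Sm_S$ with \v Cech nerve $U_\bullet$, put
\[ K_{U/X}=\cof\big(|U_\bullet|_+\to X_+\big)\in\SH(S). \]
The map is a cover for $t=\et$, $\ret$ or $b$ if it is surjective on points, on real spectra, or on both. Let $\K_t(S)$ be the localizing subcategory generated by the twists of the $K_{U/X}$ for all $t$-covers. Its right orthogonal consists of the $t$-local spectra, and we write $L_t$ for the localization. Define $\K^h(S)\supset\K_\et(S)$ in the same way using \'etale hypercovers. All of these are tensor ideals, preserved by $f^*$ and, for smooth $f$, by $f_\#$.

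Membership in $\K_\et$ can be tested on an \'etale cover $U\to S$. Indeed, if $E|_U\in\K_\et(U)$, then $E\wedge|U_\bullet|_+$ lies in $\K_\et(S)$, and so does $E\wedge K_{U/S}$.

The presheaf $|U_\bullet|$ is the sieve generated by $U$. Taking unions of sieves, we find that $K_{U/X}\wedge K_{U'/X'}$ is the object associated with $(U\times X')\amalg(X\times U')\to X\times X'$. Therefore
\begin{equation}\label{eq:product}
\K_\et(S)\wedge\K_\ret(S)\subset\K_b(S)\subset\K_\et(S)\cap\K_\ret(S).
\end{equation}
Finally, by a theorem of Bachmann \cite[Theorem 4.2]{Bac2}, for every scheme $S$ we have
\begin{equation}\label{eq:ret}
\K_\ret(S)=\{E\mid E[\rho^{-1}]=0\}.
\end{equation}

\subsection{\'Etale realization}
By the rigidity theorem (\cite{Bac1}, \cite[Theorem 3.1]{Bac2}), the $\ell$-complete hyperlocal spectra over any $\Z[1/\ell]$-scheme are the $\ell$-complete hypersheaves of spectra on its small \'etale site, compatibly with pullback.

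A \emph{geometric point} $\bar x$ of $S$ will always mean a point with values in an algebraically closed field \emph{of characteristic $\neq\ell$}. It yields a symmetric monoidal left adjoint $\re_{\bar x}\colon\SH(S)\to\Sp^\wedge_\ell$, which sends $\Gm$ to a $1$-sphere. We put
\[ H_{\bar x}(E)=H_*(\re_{\bar x}E;\F_\ell). \]
Its dual is the \'etale cohomology of $E_{\bar x}$. If $V\in\N(S)$, then $\re_{\bar x}V$ is dualizable and killed by a power of $\ell$, hence a finite spectrum. The space $H_{\bar x}(\1(1))$ is a line in degree zero, so $H_{\bar x}(\1(r))=\F_\ell$ canonically if $\ell-1$ divides $r$. Since stalks detect the vanishing of hypersheaves, rigidity gives the following.

\begin{lemma}\label{lem:rigid}
Let $k$ be a field with a geometric point $\bar x$, and let $E\in\SH(k)$ be killed by a power of $\ell$. If $\re_{\bar x}E=0$, for example if $\re_{\bar x}E$ is bounded below and $H_{\bar x}(E)=0$, then $E\in\K^h(k)$. \qed
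\end{lemma}

\subsection{Results over fields}
We write $f_a$ for the effective covers and $\SH(k)_{\ge0}$ for the connective part of the homotopy $t$-structure.

\begin{theorem}[Bachmann--Elmanto--{\O}stv{\ae}r]\label{thm:beo}
Let $k$ be a field of characteristic $\ne\ell$ with $\vcd_\ell(k)<\infty$.
\begin{enumerate}
\item For every compact $P\in\SH(k)$ there is an $N$ such that $[P,f_aE\wedge M]=0$ for all $a\ge N$ and all $E\in\SH(k)_{\ge0}$.
\item If $\zeta\in k$, then there is a map $\tau\colon\1/q\to\1/q(1)$ with cofiber in $\K^h(k)$ such that $K/q[\tau^{-1}]=0$ for all $K\in\K^h(k)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Apply \cite[Theorem 5.3(1)]{BEO} to $E/\ell$. It says that $\underline\pi_{i,j}(f_aE\wedge M)$ vanishes on smooth schemes of dimension $\le d$ once $a$ exceeds a bound that depends on $i,j,d$ but not on $E$. The Nisnevich descent spectral sequence gives the claim for all shifts and twists of $X_+$. It then follows for the thick subcategory they generate.

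(2) Take the $\tau$-self map provided by \cite[Lemmas 3.12 and 4.1]{BEO}, noting that $\rho$ is nilpotent over $k$. It is a hyperlocal equivalence by \cite[Lemma 3.3]{BEO}, and $K/q[\tau^{-1}]$ is the hyperlocalization of $K/q$ by \cite[Theorem 7.4]{BEO}.
\end{proof}

\section{Bott maps}\label{sec:bott}

\begin{definition}
Let $V\in\N(S)$ and $r>0$. A map $v\colon V\to V(r)$ is a \emph{Bott map} if $H_{\bar x}(v)$ is an isomorphism for every geometric point $\bar x$, and $v_x$ is nilpotent for every $x\in S$ of characteristic $\ell$. It is \emph{strict} if $r$ is even and divisible by $\ell-1$, each $H_{\bar x}(v)$ is the identity, and each of these $v_x$ is zero.
\end{definition}

Both notions are stable under base change, iteration and smashing with dualizable objects. If $v$ is strict and $\iota\colon V'\to V$ has a retraction $\pi$, then $\pi(r)\circ v\circ\iota$ is a strict Bott map of $V'$.

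We say that $W$ has \emph{trivial homology} if $H_{\bar x}(W)=0$ for all geometric points. The cofiber of a Bott map is an example. The next result is a statement of Quillen--Lichtenbaum type.

\begin{proposition}\label{prop:vanish}
Let $k$ be a field of characteristic $\neq\ell$ with $\vcd_\ell(k)<\infty$. Let $U\in\SH(k)$ be compact, and let $W\in\N(k)$ have trivial homology. Then $\map(U,W(r))=0$ for $r\gg0$.
\end{proposition}
\begin{proof}
It suffices to show that $\map(U,W\wedge M(r))=\map(P,M(r))$ vanishes for $r\gg0$, where $P=U\wedge DW$. The object $P$ is compact, and it lies in $\K^h(k)$ by Lemma \ref{lem:rigid} applied to $DW$.

Let $H^\et$ be the hyperlocal spectrum representing \'etale cohomology with coefficients in $\mu_\ell^{\otimes*}$, and let $F$ be the cofiber of $H\Z/\ell\to H^\et$. Let $X$ be smooth over $k$ and $r\ge 0$. By the Beilinson--Lichtenbaum conjecture \cite[Theorem 6.17]{Voe}, the $i$-th Zariski cohomology sheaf of $F(r)$ on $X$ is $\mathcal H^i_\et(\mu_\ell^{\otimes r})$ for $i>r$, and is zero otherwise. So $\rho\colon F(r-1)[-1]\to F(r)$ induces the maps
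\[ (-1)\cup{}\colon\mathcal H^{i-1}_\et(\mu_\ell^{\otimes r-1})\to\mathcal H^i_\et(\mu_\ell^{\otimes r}),\qquad i>r. \]
These are isomorphisms if $r>2\dim X+\vcd_\ell(k)$. For odd $\ell$, both sides are zero. For $\ell=2$, they are the boundary maps in the long exact sequence of the double cover $X\otimes_kk[t]/(t^2+1)$, whose open subschemes have cohomological dimension less than $r$.

Hence $\map(X_+,F/\rho(r))=0$ for $r\gg0$, and the same follows for the compact object $P$. Since $\map(P,H^\et/\rho(r))=0$ for all $r$, there is an $r_0$ such that
\[ \map(P,H\Z\wedge M(r))=0\qquad\text{for all }r\ge r_0. \]

After inverting the exponential characteristic, the slice $s_a\1$ is a finite sum of shifts of spectra $H\Z(a)$ and $H\Z/d(a)$ \cite[Theorem 2.12]{RSO}. Thus $\map(P,s_a\1\wedge M(r))=0$ for all $a\ge0$ and $r\ge r_0$. As $f_0\1=\1$, the maps
\[ \map(P,f_a\1\wedge M(r))\to\map(P,M(r)) \]
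are equivalences for such $a$ and $r$. By Theorem \ref{thm:beo}(1), any given homotopy group of the source vanishes for $a\gg0$.
\end{proof}

\begin{corollary}\label{cor:orth}
Let $S$ be any scheme, $V\in\SH(S)$ dualizable, and $g\colon V\to V(r)$ a map with $r>0$ which is nilpotent at the points of characteristic $\ell$. If $W\in\N(S)$ has trivial homology, then $V[g^{-1}]\wedge W=0$. In particular, smashing with $V[g^{-1}]$ turns every Bott map into an equivalence.
\end{corollary}
\begin{proof}
We must show that $g\wedge W$ is nilpotent. By Lemma \ref{lem:pointwise} we may assume that $S$ is the spectrum of a field of characteristic $\ne\ell$. By continuity we may assume that this field is finitely generated. Then $[V\wedge W,V\wedge W(ra)]=0$ for $a\gg0$, by Proposition \ref{prop:vanish}.
\end{proof}

\section{Construction of Bott maps}\label{sec:construction}
\subsection{Construction via torsion points}
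We begin with the usual construction of Bott elements, in a form which needs no multiplication. Tori are pointed by their unit section, and $[q]$ denotes the $q$-th power map.

\begin{lemma}\label{lem:torus}
Let $G$ be a torus of rank one over $S$, and let $z\in G(S)$ satisfy $z^q=1$. Let $V\in\SH(S)$ be such that $V\wedge[q]$ is the zero endomorphism of $V\wedge G$. Then there is a map $\beta\colon V\to V\wedge G[-1]$ with the following properties.
\begin{enumerate}
\item If $z_x=1$, then $\beta_x=0$.
\item If $z$ has order $q$ at a geometric point $\bar x$, then $H_{\bar x}(\beta)=\id\otimes b$ for a generator $b$ of $H_{\bar x}(G[-1])$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\iota\colon G\to Q$ be the cofiber of $[q]$ in pointed presheaves. The composite of $z\colon S^0\to G$ with $[q]$ is equal to the constant map. This gives $\gamma\colon S^1\to Q$, which is null wherever $z=1$. By assumption $V\wedge\iota$ has a retraction $s$. Let $\beta$ be the desuspension of $s\circ(V\wedge\gamma)$. Then (1) holds.

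Over $\bar x$ we have $G=\Gm$, and $\iota$ is an isomorphism on homology in degree one. So for (2) we need only see that $\gamma$ is nonzero on homology. The $\mu_q$-torsor $[q]\colon G\to G$, together with the tautological trivialization of its pullback along $[q]$, defines a class in $\tilde H^1_\et(Q,\mu_q)$. Its pullback to $\tilde H^1(S^1,\mu_q)=\mu_q$ is the ratio of the two points $z$ and $1$ in the fiber over $1$. This class remains nonzero with coefficients in $\mu_q/\mu_q^\ell\cong\F_\ell$.
\end{proof}

\subsection{A first Bott map}
\begin{proposition}\label{prop:first}
There are $V_0\in\N(S_0)$ and a strict Bott map $v_0$ of $V_0$ such that
\begin{enumerate}
\item $M$ lies in the thick subcategory generated by the twists of $V_0$, and
\item $v_0$ factors through an object of the localizing ideal generated by $S_{1+}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose first that $\ell$ is odd, and put $V_0=(\1/\ell)^+$. Then $M=V_0/\rho$, and $\ell_\epsilon=\ell$ acts as zero on $V_0$. Lemma \ref{lem:torus} for $\zeta\in\Gm(S_1)$ gives $\beta\colon p^*V_0\to p^*V_0(1)$, and $\beta^{\ell-1}$ is strict. Let $v_0$ be minus the transfer
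\[ V_0\to p_*p^*V_0\xrightarrow{\beta^{\ell-1}}p_*p^*V_0(\ell-1)\simeq p_\#p^*V_0(\ell-1)\to V_0(\ell-1). \]
At a geometric point the transfer is a sum over the $\ell-1$ sheets of $p$. So $H_{\bar x}(v_0)=-(\ell-1)\id=\id$.

Now let $\ell=2$. The cover $p$ defines a symmetric monoidal left adjoint from genuine $C_2$-spectra to $\SH(S_0)$, which sends $C_{2+}$ to $S_{1+}$ \cite[Proposition 10.6]{BH}. Over $S_1$ it factors through the underlying spectrum. With $\sigma$ the sign representation, we obtain an invertible object $S^\sigma$, a map $a\colon\1\to S^\sigma$, and cofiber sequences
\[ S(c\sigma)_+\to\1\xrightarrow{a^c}S^{c\sigma}. \]
Here $S(c\sigma)_+$ is built from shifts of $S_{1+}$, and has the homology of $S^{c-1}_+$.

\emph{Step 1: the circle.} Let $\T$ be the torus $x^2+y^2=1$ over $S_0$, and put $I=\T[-1]$. We claim that
\[ I\simeq\Gm\wedge S^{-\sigma}; \]
over fields this goes back to Hu \cite{Hu}. The projective closure of $\T$ is $\P^1$, and the boundary is a copy of $S_1$ with trivial normal bundle. Purity gives a cofiber sequence $\T\to\P^1\to\P^1\wedge S_{1+}$. The second map desuspends to a map $u\colon\1\to S_{1+}\simeq p_*\1$. Each of the two components of $p^*u$ collapses the complement of a section of $\P^1$, and so is an equivalence. One of these components is the adjoint of $u$. Hence $u$ is isomorphic to the unit $\1\to p_*\1$. The unit is dual to $S_{1+}\to\1$, so its fiber is $S^{-\sigma}$. This proves the claim.

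\emph{Step 2: a twisted self-map.} Since $\T$ is invertible, its squaring map is multiplication by some $e\in[\1,\1]$. Put $V_0=M/e$. At a point $x\in S_0$ we have $e_x\in GW(k(x))$ by Morel's theorem \cite{Mor12}. The rank of $e_x$ is even, because squaring is zero on the mod $2$ homology of $\Gm$. Since $\langle t\rangle^2=1$ for all units $t$, it follows that $e_x^2\in2\,GW(k(x))$. By Lemma \ref{lem:pointwise}, $e$ is nilpotent on $M$. So $M$ is a retract of some $M/e^N$, which proves (1).

The map $[4]=e^2$ vanishes after smashing with $V_0$. Lemma \ref{lem:torus}, applied to the point $(0,1)\in\T(S_0)$ of order $4$, gives a map
\[ \theta\colon V_0\to V_0\wedge I \]
which induces the identity on homology under the unique isomorphism $H_{\bar x}(I)\cong\F_2$.

\emph{Step 3: untwisting.} Consider $a\theta\colon V_0\to V_0\wedge I\wedge S^\sigma\simeq V_0\wedge\Gm$. The spectrum $\Gm^{\wedge N}$ is connective and equal to its own $N$-effective cover. So over each residue field of $S_0$, Theorem \ref{thm:beo}(1) shows that
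\[ [V_0,V_0\wedge\Gm^{\wedge N}]=[V_0\wedge D(\1/e),\Gm^{\wedge N}\wedge M]=0\qquad\text{for }N\gg0. \]
By Lemma \ref{lem:pointwise} we have $(a\theta)^c=0$ for some $c\ge2$. Hence $a^c\theta^r=0$ for all $r\ge c$, and $\theta^r$ lifts to $V_0\wedge I^{\wedge r}\wedge S(c\sigma)_+$.

The tautological line bundle on $\R P^{c-1}$ has finite order in reduced real $K$-theory. We may therefore choose an even $r\ge c$ such that the sum of $r$ copies of it is trivial. Then $S(c\sigma)_+\wedge S^{r\sigma}\simeq S(c\sigma)_+\wedge S^r$. We define $v_0$ as the composite
\[ V_0\to V_0\wedge I^{\wedge r}\wedge S(c\sigma)_+\simeq V_0(r)\wedge S(c\sigma)_+\to V_0(r), \]
so that (2) holds. As $c\ge2$, the degree zero homology of $I^{\wedge r}\wedge S(c\sigma)_+$ is $\F_2$. The projections of this object to $I^{\wedge r}$ and to $\1(r)$ are both surjective on homology, so they induce the same map to $\F_2$. Thus $H_{\bar x}(v_0)=H_{\bar x}(\theta^r)=\id$.
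\end{proof}

\subsection{Telescopes and acyclic objects}
\begin{proposition}\label{prop:kill}
Suppose that $S$ has finite dimension and that $\vcd_\ell(s)<\infty$ for all $s\in S[1/\ell]$. If $v$ is a Bott map of $V\in\N(S)$ and $K\in\K^h(S)$, then $K\wedge V[v^{-1}]=0$.
\end{proposition}
\begin{proof}
Put $Z=K\wedge V[v^{-1}]$, a torsion object of $\K^h(S)$. We may assume that $S=\Spec k$. If $k$ has characteristic $\ell$, then $v$ is nilpotent and we are done. So let the characteristic be different from $\ell$.

Suppose that $\zeta\in k$. The map $\tau$ of Theorem \ref{thm:beo}(2) is a Bott map, so $Z\wedge\tau$ is an equivalence by Corollary \ref{cor:orth}. Hence $Z/q\simeq Z/q[\tau^{-1}]=0$, and so $Z=0$.

For general $k$, this case shows that $Z\wedge S_{1+}=0$. Thus $Z\wedge v_0$ is null by Proposition \ref{prop:first}(2). It is also an equivalence, by Corollary \ref{cor:orth}. So $Z\wedge V_0=0$, and $Z=0$ by Proposition \ref{prop:first}(1) and \eqref{eq:nak}.
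\end{proof}

\begin{corollary}\label{cor:nil}
Let $V\in\N(S_0)$ and let $g\colon V\to V(r)$ with $r>0$. If $H_{\bar x}(g)=0$ for all geometric points, then $g$ is nilpotent.
\end{corollary}
\begin{proof}
By Lemma \ref{lem:pointwise} we may work over a residue field $k$ of $S_0$. Put $T=V[g^{-1}]/\ell$. Its realization is a sequential colimit of copies of one finite spectrum, and has zero homology. So $T\in\K^h(k)$ by Lemma \ref{lem:rigid}. Corollary \ref{cor:orth} and Proposition \ref{prop:kill} give $T\wedge V_0\simeq T\wedge V_0[v_0^{-1}]=0$. As before $T=0$, and so $V[g^{-1}]=0$.
\end{proof}

\subsection{Passing to higher powers}
The following argument is modeled on \cite[\S3]{HS}.

\begin{proposition}\label{prop:thick}
The objects of $\N(S_0)$ which admit a strict Bott map form a thick subcategory. It contains all $\1/(\ell^n,\rho^m)$.
\end{proposition}
\begin{proof}
These objects are stable under shifts, twists and retracts. Let $f\colon V\to W$ be a map between two of them, with strict Bott maps $v$ and $w$. After passing to powers, $v$ and $w$ have the same weight $r$.

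Put $Z=DV\wedge W$, and consider the ring $\bigoplus_{j\ge0}[Z,Z(rj)]$, which is killed by a power of $\ell$. The dual of $v$ and the map $w$ define elements $x,y\in[Z,Z(r)]$. They commute: they act on different factors, and the switch map of $\1(r)\wedge\1(r)$ is the identity because $r$ is even. Both induce the identity on homology, so $x-y$ is nilpotent by Corollary \ref{cor:nil}. By the binomial theorem, $x^N=y^N$ when $N$ is a large power of $\ell$. Evaluating on $f\colon\1\to Z$ gives
\[ f(rN)\circ v^N=w^N\circ f. \]
Choose an induced map $u\colon\cof(f)\to\cof(f)(rN)$. The long exact sequence in homology shows that $(H_{\bar x}(u)-\id)^2=0$. Hence $u^\ell$ is a strict Bott map.

The last assertion now follows from Proposition \ref{prop:first}(1).
\end{proof}

\subsection{Extension to the integers}
Let $j\colon S_0\to\Spec\Z$ be the inclusion, with complement $i\colon\Spec\F_\ell\to\Spec\Z$.

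\begin{lemma}\label{lem:nearby}
Let $v$ be a Bott map of $V\in\N(S_0)$, and put $T=V[v^{-1}]$. Then $i^*j_*T=0$.
\end{lemma}
\begin{proof}
Let $j_1\colon S_1\to\Spec\Z[\zeta]$ be the inclusion, and let $i_1$ be its reduced complement, on which $\zeta=1$. The scheme $\Spec\Z[\zeta]$ has no real points. Over it, therefore, $\1/\ell$ is torsion and $q_\epsilon$ acts on $\1/\ell$ as $q=0$. Lemma \ref{lem:torus} gives a Bott map $\beta\colon\1/\ell\to\1/\ell(1)$ over $\Z[\zeta]$ with $i_1^*\beta=0$. Its cofiber $C$ is dualizable, so by Corollary \ref{cor:orth}
\[ j_{1*}p^*T\wedge C\simeq j_{1*}(p^*T\wedge j_1^*C)=0. \]
As $\1/\ell(1)$ is a summand of $i_1^*C$, the torsion object $i_1^*j_{1*}p^*T$ vanishes modulo $\ell$, and hence vanishes. Proper base change for $\Spec\Z[\zeta]\to\Spec\Z$ gives $i^*j_*p_*p^*T=0$.

By Proposition \ref{prop:kill} we have $T\wedge K_{S_1/S_0}=0$. Since $p$ is Galois, this exhibits $T$ as a colimit of finite sums of copies of $p_*p^*T$. The functor $i^*j_*$ preserves colimits, and the result follows.
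\end{proof}

\begin{theorem}\label{thm:exist}
For every scheme $S$, every object of $\N(S)$ admits a strict Bott map.
\end{theorem}
\begin{proof}
Any $W\in\N(S)$ is a retract of some $W\wedge\1/(\ell^n,\rho^m)$. So it suffices to treat $V=\1/(\ell^n,\rho^m)$ over $\Z$. Let $v\colon j^*V\to j^*V(r)$ be a strict Bott map, as provided by Proposition \ref{prop:thick}. Consider the composites
\[ V\to j_*j^*V(rN)\to i_*i^*j_*j^*V(rN), \]
where the first map is adjoint to $v^N$. The colimit of the targets over $N$ is zero by Lemma \ref{lem:nearby}. Since $V$ is compact, the composite is null for some $N>0$. The first map then lifts to the fiber $j_\#j^*V(rN)$ of the second. Composing with the counit gives a map $V\to V(rN)$ which restricts to $v^N$ over $S_0$ and to zero over $\F_\ell$.
\end{proof}

\section{Bott maps are \'etale equivalences}\label{sec:cech}
Put $G=\Z/\ell$. We write $BG$ for the reduced suspension spectrum of its classifying space, and also for the corresponding constant motivic spectrum. By Lemma \ref{lem:BG}, the Moore spectrum $\Sph/\ell$ lies in the localizing subcategory generated by $BG$. Consequently,
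\begin{equation}\label{eq:cancel}
\text{if $E$ is killed by a power of $\ell$ and $E\wedge BG\in\K_\et(S)$, then $E\in\K_\et(S)$.}
\end{equation}
Recall also that the \v Cech nerve of a $G$-torsor $U\to X$ realizes to the homotopy orbits $U_{hG}$.

\begin{proposition}\label{prop:cech}
If $C\in\N(\Z)$ has trivial homology, then $C\in\K_\et(\Z)$.
\end{proposition}
\begin{proof}
We treat the outer terms of the sequence $j_\#j^*C\to C\to i_*\1\wedge C$ in turn.

\emph{Step 1: characteristic $\ell$.} Let $U\subset\A^1_\Z$ be the \'etale locus of the map $t\mapsto t^\ell-t$, and let $X\subset\A^1_\Z$ be its image. Over $\F_\ell$, the cover $U\to X$ is the Artin--Schreier $G$-torsor $\A^1\to\A^1$. By homotopy invariance $i^*K_{U/X}\simeq BG[1]$. Thus
\[ i_*\1\wedge C\wedge BG[1]\simeq i_*\1\wedge C\wedge K_{U/X}\in\K_\et(\Z), \]
and $i_*\1\wedge C\in\K_\et(\Z)$ by \eqref{eq:cancel}. (For hypercovers, this step is a theorem of Bachmann--Hoyois \cite[Theorem A.1]{Bac2}.)

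It remains to show that $j^*C\in\K_\et(S_0)$. We may check this over the \'etale cover $S_1$, where $\mu_\ell\cong G$. From now on we work over $S_1$.

\emph{Step 2: two classifying spaces.} Put $Y_d=(\A^{d+1}\setminus0)/\mu_\ell$, and let $\Lambda$ be the fiber of $\colim_dY_{d+}\to\1$. The colimit of the schemes $\A^{d+1}\setminus0$ is motivically contractible. So the maps $(\A^{d+1}\setminus0)_{hG}\to Y_d$ induce a map
\[ \phi\colon BG\to\Lambda \]
with cofiber in $\K_\et(S_1)$. The cofibers of its smash powers $\phi^{\wedge N}$ lie in this ideal too.

The scheme $Y_d$ is the complement of the zero section in $\mathcal O(-\ell)\to\P^d$. Hence $\Lambda$ is the fiber of a map from the reduced suspension spectrum of $\P^\infty$ to the Thom spectrum of $\mathcal O(-\ell)$. Both are built from cells $\1(a)[2a]$ with $a\ge1$. Therefore $\Lambda^{\wedge N}$ lies in the localizing subcategory generated by the $\1(a)$ with $a\ge N$. On the other hand, $BG^{\wedge N}$ lies in the localizing subcategory generated by $\1$.

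\emph{Step 3: points.} Let $x\colon\Spec k\to S_1$ be the inclusion of a residue field. By Proposition \ref{prop:vanish} there is an $N$ with $\map(C_x,C_x(a))=0$ for all $a\ge N$. Since $C_x$ is compact, Step 2 gives $\map(C_x,C_x\wedge\Lambda^{\wedge N})=0$, and then $\map(C_x\wedge BG^{\wedge N},C_x\wedge\Lambda^{\wedge N})=0$. In particular $x^*(C\wedge\phi^{\wedge N})$ is null.

Let $F\in\SH(k)$. The natural map $x_*F\wedge Z\to x_*(F\wedge x^*Z)$ is an equivalence for dualizable $Z$, and both sides preserve colimits in $Z$. It is therefore an equivalence when $Z$ is the source or the target of $C\wedge\phi^{\wedge N}$. So $x_*F\wedge C\wedge\phi^{\wedge N}$ is null. Its cofiber lies in $\K_\et(S_1)$, and hence so does its source $x_*F\wedge C\wedge BG^{\wedge N}$. Applying \eqref{eq:cancel} $N$ times, we obtain
\[ x_*F\wedge C\in\K_\et(S_1). \]

\emph{Step 4: conclusion.} It now suffices to show that $\1$ lies in the localizing subcategory generated by the objects $x_*F$. Let $\xi$ be the generic point of the Dedekind scheme $S_1$. By continuity $\xi_*\1=\colim u_*\1$, where $u$ runs over the inclusions of the nonempty open subschemes. By localization, the fiber of each map $\1\to u_*\1$ is a finite sum of objects $x_*F$ with $x$ closed. This finishes the proof.
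\end{proof}

\section{Main result}
We now let the prime vary. For each $\ell$, choose a Bott map $\tau_\ell$ of $M_\ell=\1/(\ell,\rho)$ over $\Z$, and let $C_\ell$ be its cofiber. Let $\J(S)\subset\SH(S)$ be the localizing ideal generated by all the $C_\ell$.

The objects $C_\ell$ and $DC_\ell$ generate the same thick ideal. So the right orthogonal of $\J(S)$ consists of those $E$ with $E\wedge C_\ell=0$ for all $\ell$, and this is again a localizing ideal. Let
\[ \Gamma\to\1\to A \]
be the localization sequence over $\Z$, so that $\Gamma\in\J(\Z)$ and $A\wedge C_\ell=0$. These two properties are preserved by pullback and by smashing with any object. Hence, over every $S$, the localization with kernel $\J(S)$ is $E\mapsto E\wedge A$. The object $A$ was called $\1[\tau^{-1}]$ in the introduction.

\begin{lemma}\label{lem:telescope}
For every Bott map $v$ of an object $V\in\N(S)$ we have $V[v^{-1}]\simeq V\wedge A$ under $V$.
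\end{lemma}
\begin{proof}
We have $V[v^{-1}]\wedge C_\ell=0$ by Corollary \ref{cor:orth}, and $V\wedge C_{\ell'}=0$ for primes $\ell'\ne\ell$. So $V[v^{-1}]$ is right orthogonal to $\J(S)$. It remains to show that $\cof(v)\wedge A=0$. The map $\tau_\ell\wedge A$ is an equivalence, so by Corollary \ref{cor:orth} again
\[ \cof(v)\wedge A\wedge M_\ell\simeq\cof(v)\wedge A\wedge M_\ell[\tau_\ell^{-1}]=0. \]
We conclude by \eqref{eq:nak}.
\end{proof}

\begin{lemma}\label{lem:hyper}
Suppose that $S$ has finite dimension and that $\vcd_\ell(s)<\infty$ for all primes $\ell$ and all $s\in S[1/\ell]$. Then $K\wedge A/\rho=0$ for all $K\in\K^h(S)$.
\end{lemma}
\begin{proof}
We may assume that $S$ is the spectrum of a field. Modulo $\ell$ our object is $K\wedge M_\ell[\tau_\ell^{-1}]$, which vanishes by Proposition \ref{prop:kill}. So it suffices to show that $K_\Q/\rho=0$. The map $\rho$ is invertible on $K_\Q^-$. Rational spectra in the plus part are hyperlocal \cite[Theorems 16.2.13 and 16.2.18]{CD}, and $K_\Q^+\in\K^h(S)$, so $K^+_\Q=0$.
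\end{proof}

\begin{theorem}\label{thm:integral}
For every scheme $S$ we have
\[ \K_b(S)=\{E\mid E\wedge A=0\}\qquad\text{and}\qquad\K_\et(S)=\{E\mid E\wedge A/\rho=0\}. \]
Moreover $L_bE\simeq E\wedge A$ and $L_\et E\simeq(E\wedge A)^\wedge_\rho$ for all $E\in\SH(S)$.
\end{theorem}
\begin{proof}
Let $U\to X$ be an \'etale cover in $\Sm_S$. We claim that $K_{U/X}\wedge A/\rho=0$. By the smooth projection formula we may assume that $X=S$. By noetherian approximation, the cover is pulled back from an \'etale cover of a scheme of finite type over $\Z$. Since $A$ is stable under pullback, the claim follows from Lemma \ref{lem:hyper}. Thus $E\wedge A/\rho=0$ for all $E\in\K_\et(S)$.

Conversely, suppose that $E\wedge A/\rho=0$. Proposition \ref{prop:cech} gives $\J(S)\subset\K_\et(S)$, so $E\wedge\Gamma\in\K_\et(S)$. The spectrum $\1[\rho^{-1}]$ vanishes on the \'etale cover of $\Spec\Z$ given by $\Z[1/2,\zeta_4]$ and $\Z[1/3,\zeta_3]$, and so lies in $\K_\et(\Z)$. Hence $E\wedge A\simeq E\wedge A[\rho^{-1}]$ lies in $\K_\et(S)$. It follows that $E\in\K_\et(S)$.

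If $E\in\K_b(S)$, then $E\wedge A/\rho=0$ and $E[\rho^{-1}]=0$, by the above together with \eqref{eq:product} and \eqref{eq:ret}. So $E\wedge A=0$. Conversely, $C_\ell\in\K_\et(S)$ and $\1/\rho\in\K_\ret(S)$, so $C_\ell/\rho\in\K_b(S)$ by \eqref{eq:product}. As $\rho$ is nilpotent on $C_\ell$, we get $C_\ell\in\K_b(S)$. Thus $\K_b(S)=\J(S)$, which gives the formula for $L_b$.

Finally, the map $E\to(E\wedge A)^\wedge_\rho$ becomes an equivalence after smashing with $A/\rho$, so its cofiber lies in $\K_\et(S)$. Its target is the limit of the spectra $E\wedge A/\rho^m$. These are \'etale local: for $K\in\K_\et(S)$ we have $K\wedge D(\1/\rho^m)\in\J(S)$, and so
\[ \map(K,E\wedge A/\rho^m)=\map(K\wedge D(\1/\rho^m),E\wedge A)=0. \qedhere \]
\end{proof}

\begin{theorem}\label{thm:main}
Let $S$ be a scheme, $\ell$ a prime, and $v$ a Bott map of $V\in\N(S)$. Then for every $E\in\SH(S)$ the map
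\[ E\wedge V\to E\wedge V[v^{-1}] \]
is an \'etale localization. If $S$ has finite dimension and $\vcd_\ell(s)<\infty$ for all $s\in S[1/\ell]$, then it is also a hyperlocalization.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:telescope} the target is $E\wedge V\wedge A$. It is killed by a power of $\rho$, hence $\rho$-complete. So the first claim follows from Theorem \ref{thm:integral}.

For the second, let $K\in\K^h(S)$. By Proposition \ref{prop:kill} we have $K\wedge V\in\J(S)$. Since $DV$ is a retract of $DV\wedge V\wedge DV$, also $K\wedge DV\in\J(S)$. Therefore $\map(K,E\wedge V\wedge A)=\map(K\wedge DV,E\wedge A)=0$, and the target is hyperlocal.
\end{proof}

In \cite{BEO} the exponents $m,n$ may be infinite, in which case the quotient stands for a completion. Self-maps need not exist then; for example, $\Z_\ell\not\cong\Z_\ell(r)$ as Galois modules over $\Q$. When they do exist, the theorem applies to them too.

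\begin{corollary}\label{cor:infinite}
Let $S$ be a $\Z[1/\ell]$-scheme, $1\le m,n\le\infty$, and $\tau$ a $\tau$-self map of $X=\1/(\ell^n,\rho^m)$ in the sense of \cite[Definition 3.1]{BEO}, not necessarily good. For every $E\in\SH(S)$, the spectrum $(E\wedge X[\tau^{-1}])^\wedge_{\ell,\rho}$ is the $(\ell,\rho)$-complete \'etale localization of $E\wedge X$. Under (H1) and (H2) it is hyperlocal.
\end{corollary}
\begin{proof}
Completions are invisible after smashing with $M_\ell$, so $X\wedge M_\ell\in\N(S)$. The map $\tau\wedge M_\ell$ is a hyperlocal equivalence by \cite[Lemma 3.3]{BEO}. Its weight is positive if $S\neq\emptyset$, because motivic cohomology vanishes in negative weights and \'etale cohomology does not. So it is a Bott map.

By Theorem \ref{thm:main}, the map $E\wedge X\to(E\wedge X[\tau^{-1}])^\wedge_{\ell,\rho}$ is an \'etale localization after smashing with $M_\ell$. Its target is a limit of extensions of shifts and twists of $E\wedge X[\tau^{-1}]\wedge M_\ell$. It is therefore \'etale local, and hyperlocal under (H1) and (H2).
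\end{proof}

\begin{corollary}\label{cor:apps}
Let $S$ be a scheme and $E\in\SH(S)$.
\begin{enumerate}
\item For every $f\colon S'\to S$ we have $f^*L_bE\simeq L_bf^*E$ and $(f^*L_\et E)^\wedge_\rho\simeq L_\et f^*E$.
\item The localization $L_b$ is smashing on $\SH(S)$, and $L_\et$ is smashing on $\SH(S)^\wedge_\rho$. If $S$ has no real points, the \'etale local spectra are exactly the $A$-modules.
\item Let $j\colon S[1/\ell]\to S$ be the inclusion, and let $X=E\wedge V[v^{-1}]$ for a Bott map $v$ at the prime $\ell$. Then $j_\#j^*X\simeq X\simeq j_*j^*X$.
\item Under the assumptions of Lemma \ref{lem:hyper}, every \'etale local spectrum is hyperlocal.
\end{enumerate}
\end{corollary}
\begin{proof}
Parts (1) and (2) follow from the formulas in Theorem \ref{thm:integral}. Together with Lemma \ref{lem:hyper}, that theorem gives $\K^h(S)=\K_\et(S)$, which is (4).

For (3), let $i$ be the complement of $j$. Then $i^*X=0$ by Lemma \ref{lem:pointwise}. The object $Y=i^*j_*j^*X$ is torsion, and $Y\wedge C_\ell\simeq i^*j_*j^*(X\wedge C_\ell)=0$. So $Y\wedge\tau_\ell$ is both an equivalence and nilpotent. Hence $Y\wedge M_\ell=0$, and $Y=0$ by \eqref{eq:nak}.
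\end{proof}

\section{Fields of infinite cohomological dimension}
We conclude by showing that a theorem without finiteness hypotheses has to be formulated for covers.

\begin{theorem}\label{thm:counter}
Let $k=\overline\Q(t_1,t_2,\dots)$, and let $\tau$ be any Bott map of $V=\1/(\ell^n,\rho^m)$ over $k$. Then $V[\tau^{-1}]$ is not hyperlocal.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:telescope}, $V[\tau^{-1}]$ is the pullback of $X=V\wedge A\in\SH(\overline\Q)$. Consider
\[ E=\colim\big(\1\xrightarrow{[t_1]}\Gm\xrightarrow{[t_2]}\Gm^{\wedge2}\xrightarrow{[t_3]}\cdots\big)\in\SH(k). \]
Its realization is a colimit of spheres of increasing dimension, and so is zero. By Lemma \ref{lem:rigid} we have $E/\ell\in\K^h(k)$.

Suppose that $X_k$ is hyperlocal. As it is killed by a power of $\ell$, we get $\map(E,X_k)=0$. By the Milnor sequence, the tower of groups $G_d=[\Gm^{\wedge d},X_k]$ has vanishing $\lim$ and $\lim^1$. These groups are countable: $X_k$ is a sequential colimit of compact objects, and over a countable field the groups of maps between compact objects are countable \cite{NS}. A tower of countable groups with vanishing $\lim^1$ is Mittag-Leffler \cite{Gray}. Since the limit vanishes too, the map $G_d\to G_0$ is zero for all large $d$.

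On the other hand, $X$ is the hyperlocalization of $V$ over $\overline\Q$, by Theorem \ref{thm:main}. By rigidity, $[\Gm^{\wedge d},X]\cong\pi_d(\re V)$. The spectrum $\re V$ has $\Sph/\ell^n$ as a summand, so this group is nonzero for infinitely many $d$. Let $F=\underline\pi_{0,0}X$, with $d$-fold contraction $F_{-d}$. By Morel's results on contractions and on the unramifiedness of homotopy sheaves \cite{Mor05,Mor12}, for $N\ge d$ we have injections
\[ [\Gm^{\wedge d},X]=F_{-d}(\overline\Q)\hookrightarrow F(\Gm^{\times N})\hookrightarrow F\big(\overline\Q(t_1,\dots,t_N)\big). \]
Their colimit over $N$ is the composite $[\Gm^{\wedge d},X]\to G_d\to G_0$. So $G_d\to G_0$ is nonzero for infinitely many $d$, a contradiction.
\end{proof}

The descent spectral sequence rests on Postnikov completeness. For this property the finiteness hypothesis is sharp over every field.

\begin{proposition}\label{prop:postnikov}
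Let $k$ be a field of characteristic $\ne\ell$. Then $\vcd_\ell(k)<\infty$ if and only if, for all $E\in\SH(k)$ and all Bott maps $v$ of objects $V\in\N(k)$, the sheaf defined by $E\wedge V[v^{-1}]$ on the small \'etale site of $k$ is the limit of its Postnikov tower.
\end{proposition}
\begin{proof}
If $\vcd_\ell(k)<\infty$, these sheaves are $\ell$-local and hypercomplete, and the site is locally of bounded $\ell$-cohomological dimension. So they are Postnikov complete \cite[\S2]{CM21}.

Otherwise, for each $d$ there is a finite separable extension $k_d$ of $k(\zeta)$ with $H^d_\et(k_d,\Z/\ell)\ne0$. Put $E=\bigoplus_d\Spec(k_d)_+\wedge H^\et[d]$, with $H^\et$ as in the proof of Proposition \ref{prop:vanish}. Then $E\simeq E\wedge A$, because $H^\et$ is $b$-local. Also $E$ is killed by $\ell$ and by some $\rho^m$, so it is a retract of $E\wedge V[v^{-1}]$ for $V=\1/(\ell,\rho^m)$. The $d$-th summand defines a sheaf concentrated in degree $d$. Hence, on $\pi_0$ of global sections, the map to the Postnikov limit is
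\[ \bigoplus_dH^d_\et(k_d,\Z/\ell)\to\prod_dH^d_\et(k_d,\Z/\ell), \]
which is not surjective.
\end{proof}

\appendix
\section{The classifying space of a cyclic group}
The following fact is folklore, and is close in spirit to the use of the Kahn--Priddy theorem in \cite{CM17}. We include a proof.

\begin{lemma}\label{lem:BG}
The localizing subcategory $\mathcal L\subset\Sp$ generated by $\Sigma^\infty B\Z/\ell$ contains $\Sph/\ell$.
\end{lemma}
\begin{proof}
Call a connected space $Z$ \emph{negligible} if $(\Sigma^\infty Z)_{(\ell)}\in\mathcal L$. Let $Z\to Y$ be a map of connected spaces with negligible fiber $F$. The fiber of $\Sigma^\infty_+Z\to\Sigma^\infty_+Y$ is a colimit over $Y$ of copies of $\Sigma^\infty F$. So $Z$ is negligible if and only if $Y$ is.

By induction along a central series, the classifying space of every finite $\ell$-group is negligible. By the transfer to a Sylow subgroup, so is each $B\Sigma_d$, and hence so is $B\Sigma_\infty$. Let $R=\tau_{\ge1}\Sph$. The Barratt--Priddy--Quillen theorem \cite{BP} provides a homology equivalence $B\Sigma_\infty\to\Omega^\infty R$, so $\Omega^\infty R$ is negligible. The path fibrations now show that $\Omega^\infty\Sigma^dR$ is negligible for all $d\ge0$. Therefore
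\[ R_{(\ell)}\simeq\colim_d\Sigma^{-d}(\Sigma^\infty\Omega^\infty\Sigma^dR)_{(\ell)}\in\mathcal L. \]
Also $H\F_\ell\in\mathcal L$, since a shift of it is a summand of $H\F_\ell\wedge\Sigma^\infty B\Z/\ell$. The cofiber sequence $R/\ell\to\Sph/\ell\to H\F_\ell$ completes the proof.
\end{proof}

\end{document}
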